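# A short proof of the Huang–Zou Liouville theorem for the Hénon–Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Liouville theorem of Huang and Zou for solutions of the subcritical Hénon–Lane–Emden system that are stable at infinity or have the scale-invariant decay. The main step is a local energy estimate for stable solutions, valid whenever $pq>1$. It follows by integrating two elementary inequalities against the Newton kernel. No case distinction, pointwise comparison of the components or blow-up argument is needed.

## 1. Introduction

Throughout, $N\ge3$, $p,q>0$, $pq>1$ and $a,b>-2$. A *solution* is a pair of positive functions $u,v\in C^2(\mathbb R^N\setminus\{0\})\cap C(\mathbb R^N)$ with

$$-\Delta u=|x|^av^p,\qquad -\Delta v=|x|^bu^q\qquad\text{in }\mathbb R^N\setminus\{0\}.\tag{1}$$

The case $a=b=0$ is the Lane–Emden system. The quadruple $(p,q,a,b)$ is *subcritical* if

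$$\frac{N+a}{p+1}+\frac{N+b}{q+1}>N-2.$$

Put

$$\alpha=\frac{2(p+1)}{pq-1},\qquad \tilde\alpha=\frac{2(p+1)+a+pb}{pq-1},\qquad \tilde\beta=\frac{2(q+1)+b+qa}{pq-1}.$$

Following [HZ], a solution is *weakly stable* in an open set $\Omega$ if there are positive $\xi,\zeta\in H^2_{\rm loc}(\Omega)\cap C(\Omega)$ with

$$-\Delta\xi\ge p|x|^av^{p-1}\zeta,\qquad -\Delta\zeta\ge q|x|^bu^{q-1}\xi\qquad\text{a.e. in }\Omega.\tag{2}$$

It is *stable* in $\Omega$ if one can take $\xi,\zeta\in C^2(\Omega)$. It is *stable outside a compact set* $K$ if it is stable in every open $\Omega\Subset\mathbb R^N\setminus K$. Such a solution is *weakly stable outside a compact set*, which means that, for some $R_2>R_1>0$, it is weakly stable in $\{R_1R<|x|<R_2R\}$ for all large $R$.

The main theorem of [HZ] is the following.

**Theorem A (Huang–Zou).** *Let $(p,q,a,b)$ be subcritical.*

*(i) If $\min\{p,q\}<1$ or $0\le a-b\le(N-2)(p-q)$, then no solution is weakly stable outside a compact set.*

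*(ii) No solution satisfies*

$$u=O(|x|^{-\tilde\alpha}),\qquad v=O(|x|^{-\tilde\beta})\qquad\text{as }|x|\to\infty.\tag{3}$$

*(iii) Suppose that the Lane–Emden system has no bounded smooth solution that is stable in every bounded open subset of $\mathbb R^N$. Then no solution of (1) is stable outside a compact set. This requirement is fulfilled if $(p,q,0,0)$ is subcritical, or if*

$$N<2\alpha z_0+2,\qquad p\ge q>\frac13,\qquad p>\frac{q+1}{3q-1},\tag{4}$$

*where $z_0$ is the largest root of*

$$G(z)=z^4-\frac{4pq(q+1)}{p+1}z^2+\frac{2pq(q+1)(p+q+2)}{(p+1)^2}z-\frac{pq(q+1)^2}{(p+1)^2}.$$

### Known results and proofs

The Hénon–Lane–Emden conjecture asserts that (1) has no solution at all in the subcritical range. Souplet [S] settled the unweighted case in dimension four, and Li and Zhang [LZ] the weighted case in dimension three. Mtiri and Ye [MY] proved the unweighted conjecture for solutions stable outside a compact set. Liouville theorems for globally stable solutions under dimension bounds like (4) are due to Cowan [C], Hajlaoui, Harrabi and Mtiri [HHM], and Dupaigne, Ghergu and Hajlaoui [DGH].

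The proof in [HZ] reduces nonexistence to an energy bound on annuli. It obtains that bound from stability in three different ways:

- for $\min\{p,q\}<1$, through a quasilinear fourth-order equation, following [MY];
- for the rest of (i), through power test functions and Phan's pointwise comparison of $u$ and $v$ [P];
- for (iii), through the doubling lemma and blow-up, together with [MY] and an extension of [DGH].

In September 2026 OpenAI [O] gave a proof of the full conjecture. Fractional and polyharmonic versions followed [MW, LLZ, L]. The theorem of [O] implies all of Theorem A except the sufficiency of (4), which also concerns supercritical exponents. Its proof starts from Newton potentials and a virial identity. It then obtains the energy bound from a localization lemma, an inequality for pairs of intervals on parallel lines, an angular localization, and a decomposition of the sources into layers.

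### What is new

We prove the following two statements from scratch.

**Theorem 1.** *Let $(p,q,a,b)$ be subcritical. Then no solution is weakly stable outside a compact set, and no solution satisfies (3).*

**Theorem 2.** *If (4) holds, the Lane–Emden system has no solution in $C^2(\mathbb R^N)^2$ that is stable in every ball.*

Theorem 1 gives (i), (ii) and the nonexistence statement in (iii), without the extra hypotheses in (i) and (iii). Taking $a=b=0$ in it gives the first sufficient condition in (iii). Theorem 2 gives the second. Thus the two theorems contain all of Theorem A.

The contribution is the proof: Theorem 1 is a special case of the theorem of [O], and Theorem 2 is in [HZ]. The new step is the half-page proof of Proposition 5. It replaces all three arguments of [HZ] listed above. For the purpose of Theorem A, it also replaces the whole energy estimate of [O].

Beyond calculus and integration theory, the proof of Theorem 1 uses only Green's formula on a ball, Weyl's lemma and Liouville's theorem for nonnegative harmonic functions. Theorem 2 also uses Sobolev's inequality.

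## 2. Two standard facts

The estimates in Lemma 3 are of a classical type [SZ, AS], and Lemma 4 is the Rellich–Pohozaev obstruction [M]. We use the potential-kernel form, as in [O, §§2–3], and include the proofs.

Given a solution, define the locally integrable functions

$$f=|x|^av^p,\qquad g=|x|^bu^q,\qquad e=fv+gu.$$

Let $\Gamma(x)=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$, and put

$$\Gamma_\rho=(\Gamma-c_N\rho^{2-N})_+,\qquad \omega(x)=(1+|x|)^{2-N}.$$

Suppose that, near $\overline{B_\rho(x)}$, the function $w\ge0$ is continuous, $h\ge0$ is integrable, and $-\Delta w\ge h$ in distributions. Then

$$w(x)\ge\int\Gamma_\rho(x-y)h(y)\,dy.\tag{5}$$

For smooth $w$, Green's formula says that $w(x)-\int\Gamma_\rho(x-y)(-\Delta w)(y)\,dy$ is the mean of $w$ over $\partial B_\rho(x)$, which gives (5). The general case follows by mollification and Fatou's lemma.

**Lemma 3.** *Every solution satisfies $u=\Gamma*f$ and $v=\Gamma*g$ a.e., and*

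$$\int f\omega+\int g\omega\le C(N,p,q,a,b).$$

*Proof.* The equations hold in distributions on all of $\mathbb R^N$. Indeed, $u$ and $v$ are bounded near $0$, so cutting off a test function in $B_\varepsilon$ produces an error $O(\varepsilon^{N-2})$. Letting $\rho\to\infty$ in (5) gives $u\ge\Gamma*f$ and $v\ge\Gamma*g$ everywhere.

Thus $u-\Gamma*f$ is a nonnegative harmonic distribution, hence a constant $c\ge0$. If $c>0$, then $g\ge c^q|x|^b$. Since $b>-2$, this forces $\Gamma*g\equiv\infty$, which is impossible. So $u=\Gamma*f$, and likewise $v=\Gamma*g$.

Let $U=\int f\omega$ and $V=\int g\omega$. For $|x|\le1$ we have $\Gamma(x-y)\ge c_N\omega(y)$, so $u\ge c_NU$ and $v\ge c_NV$ in $B_1$. Hence $U$ and $V$ are finite. Integrating over $B_1$ gives $V\ge c'U^q$ and $U\ge c'V^p$, with $c'=c'(N,p,q,a,b)>0$. Since $pq>1$, this bounds $U$ and $V$. ∎

By Lemma 3, the measure

$$d\mu(x,y)=\Gamma(x-y)f(x)g(y)\,dx\,dy$$

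on $\mathbb R^N\times\mathbb R^N$ has marginals $fv\,dx$ and $gu\,dy$.

**Lemma 4.** *If a solution has $\int_{\mathbb R^N}e<\infty$, then $\frac{N+a}{p+1}+\frac{N+b}{q+1}=N-2$.*

*Proof.* For each $\delta>0$ we have $|\nabla\Gamma|\le|\nabla\Gamma|\mathbf 1_{B_\delta}+(N-2)\Gamma/\delta$. Hence $|\nabla\Gamma|*f$ and $|\nabla\Gamma|*g$ are locally bounded off the origin. This justifies the formulas $\nabla u=\nabla\Gamma*f$ and $\nabla v=\nabla\Gamma*g$ a.e., and the use of Fubini's theorem below.

Let $X$ be a smooth vector field with compact support in $\mathbb R^N\setminus\{0\}$. Compute $-\int X\cdot(f\nabla v+g\nabla u)$ in two ways: by parts, and from these formulas with $\nabla\Gamma(z)=-(N-2)\Gamma(z)z/|z|^2$. This gives

$$\begin{aligned}&\int\Big(\operatorname{div}X+a\frac{x\cdot X}{|x|^2}\Big)\frac{fv}{p+1}+\int\Big(\operatorname{div}X+b\frac{x\cdot X}{|x|^2}\Big)\frac{gu}{q+1}\\&\qquad=(N-2)\iint\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2}\,d\mu.\end{aligned}$$

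Take $X_j(x)=(\chi(x/j)-\chi(jx))\,x$, where $\chi\in C_c^\infty(\mathbb R^N)$ equals $1$ near $0$. These fields vanish near $0$ and are uniformly Lipschitz. Near any given $x\ne0$ they equal the identity for large $j$. Since $\int fv=\int gu=\iint d\mu\in(0,\infty)$, dominated convergence gives the claim. ∎

## 3. The energy estimate and Theorem 1

The next estimate does not require subcriticality.

**Proposition 5.** *Let $\Omega\subset\mathbb R^N$ be open and $D\subset\Omega$ compact. Every solution that is weakly stable in $\Omega$ satisfies*

$$\int_De\le C(N,p,q,a,b,D,\Omega).$$

*Proof.* Fix $0\le\psi\in C_c^\infty(\Omega)$ with $\psi=1$ on $D$, and let $S=\operatorname{supp}\psi$. Fix $\rho>0$ such that $\overline{B_\rho(x)}\subset\Omega$ for all $x\in S$. Put $\eta=\psi^{(N-2)/2}$ and

$$E=\int\eta^2e=\iint\big(\eta(x)^2+\eta(y)^2\big)\,d\mu<\infty,$$

$$I=\iint2\eta(x)\eta(y)\,\Gamma_\rho(x-y)f(x)g(y)\,dx\,dy.$$

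*Step 1: $\sqrt{pq}\,I\le E$.* With $\xi,\zeta$ as in (2), set

$$\tau(x,y)=\frac{v(x)\,\xi(y)}{\zeta(x)\,u(y)}.$$

Applying (5) to $\zeta$ and to $\xi$ gives, for $x\in S$ and $y\in S$ respectively,

$$q\int_S\Gamma_\rho(x-y)\,\tau\,g(y)\,dy\le v(x),\qquad p\int_S\Gamma_\rho(x-y)\,\tau^{-1}f(x)\,dx\le u(y).$$

Multiply the inequality

$$2\sqrt{pq}\,\eta(x)\eta(y)\le q\tau\,\eta(x)^2+p\tau^{-1}\eta(y)^2$$

by $\Gamma_\rho(x-y)f(x)g(y)$ and integrate over $S\times S$. We get $\sqrt{pq}\,I\le\int\eta^2fv+\int\eta^2gu=E$.

*Step 2: $E\le\lambda I+C_\lambda$ for every $\lambda>1$.* For $s,t\ge0$,

$$s^{N-2}+t^{N-2}\le2\lambda(st)^{(N-2)/2}+C_\lambda|s-t|^{N-2}.\tag{6}$$

By symmetry and homogeneity it suffices to check this for $s\le t=1$. There the first term on the right suffices for $s$ near $1$, and the second suffices for the remaining $s$.

We also have

$$|\psi(x)-\psi(y)|\le\frac{C|x-y|}{(1+|x|)(1+|y|)}.\tag{7}$$

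To see this, let $S\subset B_L$; we may assume $x\in B_L$. If $|y|\le2L$, use that $\psi$ is Lipschitz. Otherwise use that $\psi$ is bounded and $|x-y|\ge|y|/2$.

Take $s=\psi(x)$ and $t=\psi(y)$ in (6), and multiply by $\Gamma(x-y)$. By (7), the factor $|s-t|^{N-2}$ cancels the singularity of $\Gamma$. Since also $\Gamma\le\Gamma_\rho+c_N\rho^{2-N}$ and $\eta\le C\omega$, we obtain

$$\big(\eta(x)^2+\eta(y)^2\big)\Gamma(x-y)\le2\lambda\,\eta(x)\eta(y)\,\Gamma_\rho(x-y)+C_\lambda\,\omega(x)\omega(y).$$

Integrate against $f(x)g(y)\,dx\,dy$. By Lemma 3, $E\le\lambda I+C_\lambda$, with $C_\lambda$ independent of the solution.

Finally, choose $1<\lambda<\sqrt{pq}$. The two steps give $(1-\lambda/\sqrt{pq})\,E\le C_\lambda$. ∎

Step 1 is the classical Schur test. In the half-space problem, Li and Souplet [LS] apply a two-weight Schur test to a Bessel resolvent, and Cheng, Huang and Zou [CHZ] show that stability is equivalent to a contraction bound for a weighted Green operator. Those papers use power test functions for their energy estimates. The point here is that, by (6), the contraction bound gives the energy estimate directly.

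*Proof of Theorem 1.* Let $\gamma=\tilde\alpha+\tilde\beta+2-N$. From $p\tilde\beta=\tilde\alpha+a+2$ and $q\tilde\alpha=\tilde\beta+b+2$ we get

$$(p+1)\tilde\beta-a=(q+1)\tilde\alpha-b=N+\gamma.\tag{8}$$

Consequently

$$\frac{N+a}{p+1}+\frac{N+b}{q+1}-(N-2)=\frac{pq-1}{(p+1)(q+1)}\,\gamma,$$

so $\gamma>0$. By Lemma 4, it suffices to show that $e$ is integrable near infinity under either hypothesis.

If (3) holds, then $e=O(|x|^{-N-\gamma})$ by (8), and we are done.

Suppose instead that the solution is weakly stable in $R\Omega$ for all large $R$, where $\Omega=\{R_1<|x|<R_2\}$. The pair

$$u_R(x)=R^{\tilde\alpha}u(Rx),\qquad v_R(x)=R^{\tilde\beta}v(Rx)\tag{9}$$

is a solution. Rescaling $(\xi,\zeta)$ in the same way shows that it is weakly stable in $\Omega$. Fix $R_1<r_1<r_2<R_2$ and let $D=\{r_1\le|x|\le r_2\}$. Proposition 5, applied to $(u_R,v_R)$, and (8) give

$$\int_{RD}e\le CR^{-\gamma}\qquad\text{for all large }R.$$

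Summing over $R=(r_2/r_1)^j$ for large integers $j$ shows that $e$ is integrable near infinity. ∎

## 4. Proof of Theorem 2

All the nonexistence statements for the subcritical system (1) are now proved. This section is needed only for the last clause of Theorem A(iii).

We use the power-test iteration of [C, HHM, DGH], which is also used in [HZ], with two shortcuts. Proposition 5 starts the iteration for both components at once, so no comparison between $u$ and $v$ is needed. A concavity observation replaces the computations with derivatives of $G$.

Let $a=b=0$, so that $\tilde\alpha=\alpha$. Let $\mathcal S$ be the set of $C^2(\mathbb R^N)$ solutions that are stable in every ball, and suppose that it is not empty. It is invariant under (9).

*Step 1: the exponents.* For $s\ge1$ put

$$k=\frac{s(q+1)}2,\qquad l=\frac{s(p+1)}2,\qquad H(s)=\kappa(k)\kappa(l),\quad\text{where }\kappa(t)=\frac{\sqrt{pq}}t\Big(2-\frac1t\Big).$$

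Then $k,l>1/2$, and expanding gives $G(k)=k^4(1-H(s))$. Let $s_0=2z_0/(q+1)$. By (4),

$$H(1)=\Big(\frac{4pq}{(p+1)(q+1)}\Big)^2>1.$$

So $G(\frac{q+1}2)<0$, whence $s_0>1$ and $H(s_0)=1$. As a function of $1/s\in(0,1]$, $H$ is a product of positive affine functions, so its logarithm is concave. Therefore $H(s)>1$ for $1\le s<s_0$.

*Step 2: a Caccioppoli inequality.* Let $(u,v)\in\mathcal S$ and $1\le s<s_0$. Fix $\eta\in C_c^\infty(B_2)$ with $\eta=1$ on $B_1$, and put

$$P=\int|\nabla(u^k\eta)|^2,\qquad Q=\int|\nabla(v^l\eta)|^2,\qquad M=\int_{B_2}(u^{2k}+v^{2l}).$$

We claim that

$$P+Q\le CM,\tag{10}$$

with $C$ independent of the solution.

For $\varphi\in C_c^1(B_2)$, test the two inequalities (2) with $\varphi^2/\xi$ and $\varphi^2/\zeta$. Use $\nabla\xi\cdot\nabla(\varphi^2/\xi)\le|\nabla\varphi|^2$ and its analogue for $\zeta$. Adding the results and applying the arithmetic–geometric mean inequality gives

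$$\int W\varphi^2\le\int|\nabla\varphi|^2,\qquad W=\sqrt{pq\,u^{q-1}v^{p-1}}.\tag{11}$$

Testing $-\Delta u=v^p$ with $u^{2k-1}\eta^2$ gives

$$\frac{2k-1}{k^2}\int\eta^2|\nabla u^k|^2=\int v^pu^{2k-1}\eta^2+\frac1{2k}\int u^{2k}\Delta(\eta^2),$$

and an integration by parts gives $P=\int\eta^2|\nabla u^k|^2-\int u^{2k}\eta\Delta\eta$. With $m=1/(2s)$ we have

$$\sqrt{pq}\,v^pu^{2k-1}=(Wu^{2k})^{1-m}(Wv^{2l})^m.$$

Hölder's inequality and (11), with $\varphi=u^k\eta$ and $\varphi=v^l\eta$, now give the first of the following inequalities. The second follows by symmetry.

$$\kappa(k)P-P^{1-m}Q^m\le CM,\qquad \kappa(l)Q-P^mQ^{1-m}\le CM.$$

The maximum of the two left sides is a continuous function of $(P,Q)\in[0,\infty)^2$, homogeneous of degree one. It is positive away from the origin. Indeed, if both left sides are $\le0$, then $H(s)PQ\le PQ$; so $PQ=0$, and then $P=Q=0$. The maximum is therefore at least $c(P+Q)$ for some $c>0$, which proves (10).

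*Step 3: iteration.* Call $s\ge1$ *good* if

$$\sup_{(u,v)\in\mathcal S}\int_{B_r}\big(u^{s(q+1)}+v^{s(p+1)}\big)<\infty$$

for one $r>0$, or equivalently, by scaling, for every $r>0$. Proposition 5 shows that $1$ is good. If $s<s_0$ is good, then (10) and the inequalities of Sobolev and Hölder show that every number in $[s,\frac N{N-2}s]$ is good. Hence every $s\in[1,s_0)$ is good.

By (4), we can choose $s\in[1,s_0)$ so close to $s_0$ that $N<2\alpha k+2$. Applying (10) to $(u_R,v_R)$ gives

$$\int_{B_R}|\nabla u^k|^2=R^{N-2-2\alpha k}\int_{B_1}|\nabla u_R^k|^2\le CR^{N-2-2\alpha k}\longrightarrow0\qquad(R\to\infty).$$

So $u$ is constant, contradicting $-\Delta u=v^p>0$. This proves Theorem 2 and completes the proof of Theorem A. ∎
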